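\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage[margin=27truemm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lces}{\ell^{\mathrm{Ces}}}
\newcommand{\sces}{s^{\mathrm{Ces}}}
\newcommand{\lreg}{\ell^{\mathrm{reg}}}
\newcommand{\rep}[2]{[#1_{[1,#2]}]_{\mathrm{rep}}}
\newcommand{\lst}[1]{\langle #1\rangle}

\title{The Ces\`aro average criterion without additivity,\\ and its maximal domains}
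\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long-run average is a natural way to evaluate infinite utility streams without favoring any generation. Nakamura (2025) derived it from Paretian and anonymity axioms together with continuity, additivity, and a consistency axiom. We show that his additivity axiom can be weakened to separability of a single generation. We then show that, under full separability, a measurability condition satisfied by every Borel relation can replace both continuity and consistency. Indeed, the streams that have a Ces\`aro average carry exactly three measurable, separable, finitely anonymous orderings: the Ces\`aro ordering, its reverse, and universal indifference. Among domains of bounded streams closed under replication, no larger one carries a nontrivial ordering of this kind, and we determine all the maximal domains for continuous Paretian orderings. We also answer the two questions that Nakamura left open.
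\end{abstract}

\section{Introduction}

A planner who compares policies with permanent consequences, and who refuses to discount, needs a way to aggregate infinitely many utility levels. The most familiar proposal ranks a stream $(u_1,u_2,\dots)$ by its Ces\`aro average
\[
\lim_{T\to\infty}\frac1T\sum_{t=1}^T u_t .
\]
This raises two questions. Why should an impartial planner use this criterion rather than another? And must the planner accept that it leaves many streams unranked?

\citet[Theorem 1]{Nak} answers the first question on the set $\lces$ of bounded streams for which the limit exists. He shows that the Ces\`aro ordering is the only one satisfying uniform Pareto, finite anonymity, continuity, one-generation additivity, and mean consistency. He also gives a parallel characterization with axioms on periodic streams. Much of the criterion is already visible in these hypotheses. Additivity supplies the linear aggregation of utilities, and mean consistency prescribes that a stream be approximated through the arithmetic means of its initial segments.

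Our main result (Theorem \ref{thm_main}) improves on this characterization in two ways. First, with Nakamura's other axioms unchanged, one-generation additivity is needed only when the generation in question has the same utility in both streams. What remains is a separability condition with no cardinal content. Second, if separability is imposed on all groups of generations, then continuity and consistency can both be removed. In their place we ask only that the ordering be measurable. This holds for every Borel ordering, and the existence of an ordering that violates it cannot be proved from the Zermelo--Fraenkel axioms and dependent choice. The Paretian axiom then merely selects one of three orderings, and the conclusion also holds for unbounded streams and for any set of feasible utility levels (Theorem \ref{thm_three}).

The second characterization has no finite counterpart. In a finite population, the sum of any increasing transformation of utilities is anonymous and separable. On $\lces$, the axioms force the transformation to be affine. The reason is that a measurable, separable, finitely anonymous ordering must be indifferent between two streams whenever one can switch freely between them, block by block, without leaving the domain.

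The same principle answers the second question. We consider all domains of bounded streams that contain the streams with a limiting distribution and are closed under a replication operation. On these domains, the three axioms force the ordering to be induced by an ordering of utility distributions that satisfies the von Neumann--Morgenstern independence axiom (Theorem \ref{thm_dist}). With uniform Pareto and continuity, the ordering is represented by the Ces\`aro average of transformed utilities, and the existence of this average for every stream in the domain is part of the conclusion (Theorem \ref{thm_gen}). In particular, $\lces$ cannot be enlarged within this class (Proposition \ref{prop_max}).

Finally, \citet{Nak} leaves two questions about the set of all bounded streams. He suggests that neither of the classes characterized there by his two lists of axioms contains the other. We show that they are equal (Theorem \ref{thm_large}). He also asks whether the Axiom of Choice is needed for his fully additive extensions. We show that dependent choice does not suffice, even for separable extensions (Remark \ref{rem_choice}).

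Section \ref{sec_def} fixes notation, and Section \ref{sec_prop} studies three operations on streams. Section \ref{sec_ax} states the axioms. Section \ref{sec_res} contains the characterizations, and Section \ref{sec_conc} concludes. The Appendix proves the results of Section \ref{sec_prop} and shows that the hypotheses are independent.

\subsection{Related Literature}

Apart from \citet{Nak}, the closest papers are \citet{Piv} and \citet{LW}, who use separability to characterize average utility over streams of general outcomes. Their impartiality axioms involve permutations that move infinitely many generations. We assume only finite anonymity and derive the stronger invariance. Their frameworks allow more general outcomes, and that of Li and Wakker allows any domain containing the periodic streams, so Theorem \ref{thm_gen} does not subsume their results. The limited domain of average criteria is discussed in the survey by \citet{PF}. Linear extensions of the Ces\`aro average to all bounded streams are studied by \citet{L98} and \citet{Ney}, among others.

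A second literature shows that complete, anonymous orderings satisfying the usual Pareto axioms cannot be constructed. This was conjectured by \citet{FM} and proved by \citet{Zame} and \citet{L10}. Versions for the Baire property are due to \citet{DL20,DL23}. From this literature we borrow the use of zero--one laws and the comparison of complementary streams. Here these tools yield a uniqueness theorem rather than an impossibility.

Two ideas come from analysis. Lemma \ref{lem_splice} is an ordinal analogue of the fact that a finitely additive probability on $\N$ with the Baire property cannot vanish on all finite sets (cf.\ \citealp{Chr}). Modifying a summable sequence along long blocks is the method behind the bounded consistency theorem of summability theory \citep{MO}.

\section{Definitions and Notations}\label{sec_def}

A \textit{utility stream} is an element $\bu=(u_1,u_2,\dots)$ of $\R^\N$, where $\N=\{1,2,\dots\}$. We write $\bu_{[1,T]}=(u_1,\dots,u_T)$, and $\rep{\bu}{T}$ is the periodic stream that repeats this list forever. The indicator of $M\subset\N$ is $\one_M$, and $\one=\one_\N$. Inequalities between streams are coordinatewise, and $g(\bu)=(g(u_1),g(u_2),\dots)$ for $g:\R\to\R$. A permutation of $\N$ is \textit{finite} if it moves finitely many points.

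Put $\mu_T(\bu)=\frac1T\sum_{t\le T}u_t$, and let $\mu_\infty(\bu)$ be the limit of these means when it exists in $\R$. The \textit{density} of $M$ is $\mu_\infty(\one_M)$. We denote by $\ell^\infty$ the set of bounded streams, by $\sces$ the set of all streams for which $\mu_\infty$ exists, and by $\lces$ their intersection.

Let $\Prob$ be the set of Borel probability measures on $\R$ with compact support. For $\bu\in\ell^\infty$, let $L(\bu)\subset\Prob$ be the set of weak limits of subsequences of the empirical distributions $e_T(\bu)=\frac1T\sum_{t\le T}\delta_{u_t}$. By compactness, every subsequence of these distributions has a convergent subsequence. If $L(\bu)=\{p\}$, we call $\bu$ \textit{regular} with \textit{distribution} $p$. Equivalently, $\mu_\infty(g(\bu))=\int g\,dp$ for every continuous $g$. The regular streams form a subset $\lreg$ of $\lces$.

A \textit{social welfare ordering}, or simply an \textit{ordering}, on a domain $\D\subset\R^\N$ is a complete and transitive relation $\succsim$. We set $\Delta(\bu,\bv)=1$, $0$, or $-1$ according as $\bu\succ\bv$, $\bu\sim\bv$, or $\bv\succ\bu$. A function $W$ \textit{represents} $\succsim$ if $\bu\succsim\bv$ is equivalent to $W(\bu)\ge W(\bv)$. The \textit{Ces\`aro ordering} is the one represented by $\mu_\infty$. An ordering $\unrhd$ on a convex set $K$ is \textit{independent} if
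\[
p\unrhd q\iff \lambda p+(1-\lambda)r\ \unrhd\ \lambda q+(1-\lambda)r
\qquad\text{for all }p,q,r\in K,\ \lambda\in(0,1].
\]

We identify the set $2^\N$ of subsets of $\N$ with $\{0,1\}^\N$, endowed with the product topology. A set is \textit{meager} if it is a countable union of nowhere dense sets, and \textit{comeager} if its complement is meager. It has the \textit{Baire property} if it differs from an open set by a meager set. The sets with this property form a $\sigma$-algebra containing the Borel sets. We use the \textit{topological zero--one law} \citep[Theorem 8.47]{Kec}: if $P\subset2^\N$ has the Baire property, and membership of $S$ in $P$ is unaffected by finite changes to $S$, then $P$ is meager or comeager.

\section{Properties of the Ces\`aro Average}\label{sec_prop}

We need three ways of building new streams from old ones. The observations in this section are proved in Appendix \ref{app_obs}. Let $I_j=\{2^{j-1},\dots,2^j-1\}$, $j\in\N$, be the \textit{dyadic blocks}.

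Given a partition $(B_j)_{j\in\N}$ of $\N$ into finite sets, the \textit{splices} of $\bu$ and $\bv$ are the streams $\bw^S$, $S\subset\N$, that agree with $\bu$ on $\bigcup_{j\in S}B_j$ and with $\bv$ elsewhere. They are \textit{dyadic} if $B_j=I_j$ for all $j$.

\begin{observation}\label{obs_splice}
If $\bu,\bv\in\sces$ have the same Ces\`aro average $c$, then each of their dyadic splices has Ces\`aro average $c$.
\end{observation}

Given positive integers $n_j\to\infty$, the \textit{replication} of $\bu$ with periods $(n_j)$ is the stream that agrees with $\rep{\bu}{n_j}$ on $I_j$ for each $j$. Thus it replays longer and longer initial segments of $\bu$. If $n_j\ge2^j$, it agrees with $\bu$ itself on $I_j$.

\begin{observation}\label{obs_rep}
The replication of $\bu\in\ell^\infty$ with periods $(n_j)$ has Ces\`aro average $c$ if either (a) $\mu_\infty(\bu)=c$, or (b) $\mu_{n_j}(\bu)\to c$ and $n_j/2^j\to0$.
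\end{observation}

Given $A\subset\N$, the \textit{merge} $\bu\oplus_A\bv$ assigns $u_i$ to the $i$th element of $A$ and $v_i$ to the $i$th element of $\N\setminus A$. For $S\subset\N$, let
\[
A(S)=\bigcup_{j\in S}\{t\in\N: t\equiv2^{j-1}\ (\mathrm{mod}\ 2^j)\},\qquad \lambda(S)=\sum_{j\in S}2^{-j}.
\]

\begin{observation}\label{obs_merge}
If $A$ has density $\lambda$ and $\bu,\bv\in\sces$, then $\mu_\infty(\bu\oplus_A\bv)=\lambda\mu_\infty(\bu)+(1-\lambda)\mu_\infty(\bv)$. The set $A(S)$ has density $\lambda(S)$, and $S\mapsto\bu\oplus_{A(S)}\bv$ is continuous in the product topologies.
\end{observation}

All three operations commute with the maps $\bu\mapsto g(\bu)$. Hence dyadic splices of two regular streams with distribution $p$ are regular with distribution $p$. Likewise, merging regular streams with distributions $p$ and $q$ along a set of density $\lambda$ gives a regular stream with distribution $\lambda p+(1-\lambda)q$.

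Finally, let $Q_p:(0,1)\to\R$ be the left-continuous quantile function of $p\in\Prob$, and let $\theta_t$ be the fractional part of $t\sqrt2$.

\begin{observation}\label{obs_quant}
Let $J\subset(0,1)$ be a finite union of intervals with positive total length. The numbers $Q_p(\theta_t)$ with $\theta_t\in J$, listed in order of $t$, form a regular stream. Its distribution $p_J$ is the image under $Q_p$ of the uniform distribution on $J$. In particular, every $p\in\Prob$ is the distribution of a regular stream.
\end{observation}

\section{Axioms for Social Welfare Orderings}\label{sec_ax}

In each axiom, all the streams mentioned range over the domain $\D$. The first three axioms are standard.

\begin{description}
\item[Finite Anonymity.] If $\bv$ is obtained from $\bu$ by a finite permutation, then $\bu\sim\bv$.
\item[Uniform Pareto.] If $\bu\ge\bv+\varepsilon\one$ with $\varepsilon>0$, then $\bu\succ\bv$.
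\item[Continuity.] For each $\bv$, the sets $\{\bu:\bu\succsim\bv\}$ and $\{\bu:\bv\succsim\bu\}$ are closed in $\D$ in the sup norm.
\end{description}

On a domain closed under adding constants, the last two imply \textit{monotonicity}: if $\bu\ge\bv$, then $\bu+\varepsilon\one\succ\bv$ for all $\varepsilon>0$, and so $\bu\succsim\bv$.

The next axiom says that generations with nothing at stake in a comparison do not influence it.

\begin{description}
\item[Separability.] Let $M\subset\N$. Suppose that $u_t=u'_t$ and $v_t=v'_t$ for $t\in M$, while $u_t=v_t$ and $u'_t=v'_t$ for $t\notin M$. Then $\Delta(\bu,\bv)=\Delta(\bu',\bv')$.
\end{description}

The premise gives $\bu'-\bu=\bv'-\bv$. On a linear domain, separability is therefore implied by \textit{full additivity}, the requirement that $\bu\succsim\bv$ imply $\bu+\bw\succsim\bv+\bw$ for all $\bw$. Nakamura's \textit{one-generation additivity} is the case $\bw=\alpha\one_{\{t\}}$ of full additivity. We restrict it further to an unconcerned generation.

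\begin{description}
\item[One-Generation Separability.] If $u_t=v_t$ and $\bu\succsim\bv$, then $\bu+\alpha\one_{\{t\}}\succsim\bv+\alpha\one_{\{t\}}$ for every $\alpha\in\R$.
\end{description}

This is strictly weaker than one-generation additivity, even in the presence of the first three axioms (Appendix \ref{app_ind}). The following axiom is Nakamura's.

\begin{description}
\item[Mean Consistency.] If $(\bu_{[1,T]},\mu_T(\bu)\one)\succsim(\bv_{[1,T]},\mu_T(\bv)\one)$ for all large $T$, then $\bu\succsim\bv$.
\end{description}

Our alternative to continuity and consistency makes no reference to averages or to the order of the generations.

\begin{description}
\item[Measurability.] For every map $S\mapsto(\bu^S,\bv^S)$ from $2^\N$ to $\D\times\D$ that is continuous in the product topologies, the set $\{S:\bu^S\succsim\bv^S\}$ has the Baire property.
\end{description}

It holds whenever $\succsim$ is a relatively Borel subset of $\D\times\D$ in the product topology. This covers the criteria defined from the coordinates by countably many sums, limits, suprema, infima, and lexicographic comparisons.

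The remaining axioms come from Nakamura's second characterization and are used only in Theorem \ref{thm_large}. \textit{Periodic anonymity} requires $\rep{\bu}{T}\sim\rep{\bv}{T}$ whenever $\bv_{[1,T]}$ is a rearrangement of $\bu_{[1,T]}$. \textit{Periodic additivity} is full additivity for periodic $\bu,\bv,\bw$. \textit{Fixed-step replication consistency} requires $\bu\succsim\bv$ whenever, for some $k\in\N$, we have $\rep{\bu}{kT}\succsim\rep{\bv}{kT}$ for every $T$.

\section{Characterization Results}\label{sec_res}

\subsection{The Restricted Domain}

\begin{theorem}\label{thm_main}
For an ordering $\succsim$ on $\lces$, the following are equivalent:
\begin{enumerate}
\item[(1)] It satisfies \textit{uniform Pareto}, \textit{finite anonymity}, \textit{separability}, and \textit{measurability}.
\item[(2)] It satisfies \textit{uniform Pareto}, \textit{finite anonymity}, \textit{continuity}, \textit{one-generation separability}, and \textit{mean consistency}.
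\item[(3)] It is the Ces\`aro ordering.
\end{enumerate}
\end{theorem}

Statement (2) is the first list in Theorem 1 of \citet{Nak} with one axiom weakened. Statement (1) uses separability in full, which one-generation additivity does not imply, but it needs no continuity or consistency. We derive its equivalence with (3) from a stronger result that also dispenses with the Paretian axiom and with boundedness.

\begin{theorem}\label{thm_three}
Let $Y\subset\R$ be nonempty, and let $\D$ be $\lces\cap Y^\N$ or $\sces\cap Y^\N$. An ordering on $\D$ satisfies \textit{finite anonymity}, \textit{separability}, and \textit{measurability} if and only if it is represented by $\mu_\infty$, by $-\mu_\infty$, or by a constant.
\end{theorem}

We prepare the proofs with several lemmas. The first passes from finitely many blocks to infinitely many.

\begin{lem}\label{lem_splice}
Let $\succsim$ be a separable and measurable ordering on $\D$. Suppose that, for some partition $(B_j)$, all splices $\bw^S$ of $\bu$ and $\bv$ belong to $\D$, and that $\bw^S\sim\bw^{S'}$ whenever $S$ and $S'$ differ by a finite set. Then $\bu\sim\bv$.
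\end{lem}

\begin{proof}
Write $S\succsim S'$ for $\bw^S\succsim\bw^{S'}$, and let $S^c=\N\setminus S$. Since $S\mapsto\bw^S$ is continuous, the disjoint sets
\[
P^+=\{S:S\succ S^c\},\qquad P^-=\{S:S^c\succ S\}
\]
have the Baire property. Both are invariant under finite changes, so each is meager or comeager. The homeomorphism $S\mapsto S^c$ exchanges them, and disjoint sets cannot both be comeager. Hence both are meager, and by completeness $G=\{S:S\sim S^c\}$ is comeager.

For $i=1,2,3$, the map $\gamma\mapsto\gamma^{-1}(i)$ from $\{1,2,3\}^\N$ to $2^\N$ is continuous and open, so the preimage of $G$ is comeager. By the Baire category theorem, the three preimages meet. Thus there is a partition $\N=S_1\cup S_2\cup S_3$ with
\[
S_1\sim S_2\cup S_3,\qquad S_2\sim S_1\cup S_3,\qquad S_3\sim S_1\cup S_2 .
\]
Separability, with $M=\bigcup_{j\in S}B_j$, gives
\begin{equation}\label{eq_sep}
\Delta(S\cup R,R)=\Delta(S,\emptyset)\qquad\text{whenever }S\cap R=\emptyset .
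\end{equation}
If $S_1\succ\emptyset$, then
\[
S_3\sim S_1\cup S_2\succ S_2\sim S_1\cup S_3\succ S_3,
\]
which is impossible. The reversed chain excludes $\emptyset\succ S_1$. Hence $S_1\sim\emptyset$, and by symmetry $S_2\sim\emptyset$ and $S_3\sim\emptyset$. Now \eqref{eq_sep} gives $\N\sim S_2\cup S_3\sim S_3\sim\emptyset$, that is, $\bu\sim\bv$.
\end{proof}

Call $\D$ \textit{rich} if, for some $Y\subset\R$, it is contained in $Y^\N$ and contains every regular stream in $Y^\N$. The domains in Theorem \ref{thm_three} are rich. The next proof uses a familiar rearrangement of alternating streams (cf.\ \citealp{FM}).

\begin{lem}\label{lem_dyadic}
Let $\succsim$ be a finitely anonymous, separable, and measurable ordering on a rich domain $\D$. If all dyadic splices of $\bu$ and $\bv$ belong to $\D$, then $\bu\sim\bv$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_splice}, it suffices to show that any $\bw,\bw'\in\D$ that agree after some date $T$ are indifferent. Let $x=\bw_{[1,T]}$ and $y=\bw'_{[1,T]}$, and concatenate these words to form
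\begin{align*}
\bz^1&=(x,y,x,y,x,y,\dots),\\
\bz^2&=(y,x,y,x,y,x,\dots),\\
\bz^3&=(y,y,x,y,x,y,\dots).
\end{align*}
Group the words into the blocks $\{1,2\},\{3,4\},\dots$. Every splice of $\bz^1$ and $\bz^2$ has one $x$ and one $y$ in each block, so it is regular and belongs to $\D$. Two splices that differ in finitely many blocks are finite permutations of each other. Thus $\bz^1\sim\bz^2$ by Lemma \ref{lem_splice}. The same argument with the blocks $\{1\},\{2,3\},\{4,5\},\dots$ gives $\bz^2\sim\bz^3$.

The indifferent streams $\bz^1$ and $\bz^3$ begin with $x$ and $y$, respectively, and agree after date $T$. Separability with $M=\{1,\dots,T\}$ yields $\bw\sim\bw'$.
\end{proof}

The third lemma obtains independence for all real weights without continuity.

\begin{lem}\label{lem_ind}
Let $\succsim$ be a separable and measurable ordering on $\D$, and let $m$ map $\D$ onto a convex set $K$. Assume that
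\begin{enumerate}
\item[(a)] $m(\bu)=m(\bv)$ implies $\bu\sim\bv$;
\item[(b)] if $\bu,\bv\in\D$ and $A$ has density $\lambda$, then $\bu\oplus_A\bv\in\D$ and $m(\bu\oplus_A\bv)=\lambda m(\bu)+(1-\lambda)m(\bv)$.
\end{enumerate}
Then the ordering that $\succsim$ induces on $K$ is independent.
\end{lem}

\begin{proof}
The induced ordering is well defined by (a), and we use $\Delta$ for it as well. Fix $p=m(\bu)$ and $q=m(\bv)$. By separability, $\Delta(\bu\oplus_A\bw,\bv\oplus_A\bw)$ does not depend on $\bw$. Hence, for $\lambda\in(0,1]$,
\[
\sigma(\lambda)=\Delta\bigl(\lambda p+(1-\lambda)r,\ \lambda q+(1-\lambda)r\bigr)
\]
does not depend on $r\in K$. Since $\sigma(1)=\Delta(p,q)$, we must show that $\sigma$ is constant.

Put $p_\nu=\nu p+(1-\nu)q$. Then $\sigma(\lambda)=\Delta(p_{\nu+\lambda},p_\nu)$ for $0\le\nu\le1-\lambda$; when $\lambda<1$, take $r=p_{\nu/(1-\lambda)}$ to see this. By transitivity,
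\begin{equation}\label{eq_sum}
\sigma(\lambda)=\sigma(\lambda')\ \text{ and }\ \lambda+\lambda'\le1\quad\Longrightarrow\quad\sigma(\lambda+\lambda')=\sigma(\lambda).
\end{equation}
It follows that $\sigma(\lambda/n)=\sigma(\lambda)$ for all $n\in\N$. Thus $\sigma(\lambda)=\sigma(\lambda')$ whenever $\lambda/\lambda'$ is rational.

For nonempty $S$, we have $\sigma(\lambda(S))=\Delta(\bu\oplus_{A(S)}\bv,\bv)$. By Observation \ref{obs_merge} and measurability, the level sets of this function of $S$ have the Baire property. After countable sets are removed from $2^\N$ and $[0,1]$, the map $S\mapsto\lambda(S)$ is a homeomorphism. So the level sets of $\sigma$ have the Baire property too. One of these three sets, say $E$, is therefore comeager in a nonempty open interval $J\subset(0,1/2)$.

We finish with the classical argument of Piccard. If $x\in J+J$, then $E$ and $x-E$ are both comeager in the nonempty open set $J\cap(x-J)$, so they meet. By \eqref{eq_sum}, $x\in E$. Every $\lambda\in(0,1]$ has a rational multiple in $J+J$, and hence $E=(0,1]$.
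\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_three}]
`If.' The function $\mu_\infty$ is invariant under finite permutations, linear on $\sces$, and a pointwise limit of functions continuous in the product topology. These facts give the three axioms.

`Only if.' Suppose that $\mu_\infty(\bu)=\mu_\infty(\bv)$. The dyadic splices of $\bu$ and $\bv$ take values in $Y$, are bounded if $\bu$ and $\bv$ are, and have a Ces\`aro average by Observation \ref{obs_splice}. Hence they lie in $\D$, and $\bu\sim\bv$ by Lemma \ref{lem_dyadic}.

By Observation \ref{obs_merge}, $K=\mu_\infty(\D)$ is an interval and Lemma \ref{lem_ind} applies with $m=\mu_\infty$. Let $a\le a'<b'\le b$ be points of $K$, and put $\lambda=(b'-a')/(b-a)$. Since $0\le a'-a\le(1-\lambda)(b-a)$, there is $r\in[a,b]$ with $a'=\lambda a+(1-\lambda)r$. Then $b'=\lambda b+(1-\lambda)r$, so $\Delta(b',a')=\Delta(b,a)$ by independence. Any two compact subintervals of $K$ lie in a third. Therefore $\Delta(b,a)$ takes the same value for all $a<b$ in $K$, and its three possible values give the three orderings.
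\end{proof}

For statement (2), the difficulty is that, without additivity, utility can no longer be transferred between generations. We show instead that a single generation is negligible against a constant background.

\begin{lem}\label{lem_one}
Let $\D$ be $\lces$ or $\ell^\infty$. If an ordering on $\D$ satisfies the axioms in Theorem \ref{thm_main}(2), then for all $\bu,\bv\in\D$,
\begin{equation}\label{eq_dom}
\liminf_{T\to\infty}\mu_T(\bu-\bv)>0\quad\Longrightarrow\quad\bu\succ\bv .
\end{equation}
\end{lem}

\begin{proof}
Fix $c\in\R$. For a finite list $x$, let $\lst{x}=(x,c\one)$, and let $a^{(n)}$ be the list of $n$ copies of $a$. By finite anonymity, reordering a list or inserting copies of $c$ gives an indifferent stream. Pad two lists $x,y$ with copies of $c$ to a common length, and apply one-generation separability to the later coordinates one at a time. This gives
\begin{equation}\label{eq_cat}
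\Delta(\lst{x,z},\lst{y,z})=\Delta(\lst{x},\lst{y})\qquad\text{for all lists }x,y,z .
\end{equation}

\medskip\noindent
\textit{Claim 1. If $\lst{a}\succ c\one$, then for each $d\in\R$ there is $n$ with $\lst{a^{(n)}}\succsim\lst{d}$.}

The set $H$ of such $d$ contains $a$ and, by monotonicity, is closed downward. Suppose that $h=\sup H$ is finite. By \eqref{eq_cat}, $\lst{h,a}\succ\lst{h}$. Applying continuity twice, we find $d_1<h<d_2$ with $\lst{d_1,a}\succ\lst{d_2}$. Choose $n$ with $\lst{a^{(n)}}\succsim\lst{d_1}$. Then $\lst{a^{(n+1)}}\succsim\lst{d_1,a}\succ\lst{d_2}$, so $d_2\in H$, a contradiction.

\medskip\noindent
\textit{Claim 2. $\lst{a}\sim c\one$ for every $a\in\R$.}

Suppose that this fails for some $a>c$. By monotonicity and continuity, there is $b\ge c$ such that $\lst{b}\sim c\one$ and $\lst{b+\varepsilon}\succ c\one$ for all $\varepsilon>0$. Let $z_t=b$ if $t$ is a perfect square, and $z_t=c$ otherwise. Then $\bz\in\lces$ and $\mu_\infty(\bz)=c$.

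Fix $\varepsilon>0$. For every $n$, the stream $\bz+\varepsilon\one$ dominates a finite permutation of $\lst{(b+\varepsilon)^{(n)}}$. By Claim 1, $\bz+\varepsilon\one\succsim\lst{b+1}$. Letting $\varepsilon\to0$, we obtain $\bz\succsim\lst{b+1}\succ c\one$.

On the other hand, $\bw=\bz-\varepsilon\one$ satisfies $\mu_T(\bw)\le c$ for all large $T$. For these $T$,
\[
(\bw_{[1,T]},\mu_T(\bw)\one)\le\lst{b^{(T)}}\sim c\one,
\]
where the indifference follows from \eqref{eq_cat}. Monotonicity and mean consistency give $c\one\succsim\bw$. Letting $\varepsilon\to0$, we obtain $c\one\succsim\bz$, a contradiction.

For $a<c$, apply what has just been proved to $-a>-c$ and to the ordering defined by $\bu\succsim'\bv\iff-\bv\succsim-\bu$, which satisfies the same axioms. This proves Claim 2.

\medskip
By Claim 2 and \eqref{eq_cat}, $(x,c\one)\sim c\one$ for every list $x$ and every $c$. Now suppose that $\liminf_T\mu_T(\bu-\bv)>\varepsilon>0$, and put $\bu'=\bu-\varepsilon\one$. For all large $T$,
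\[
(\bu'_{[1,T]},\mu_T(\bu')\one)\sim\mu_T(\bu')\one\succsim\mu_T(\bv)\one\sim(\bv_{[1,T]},\mu_T(\bv)\one).
\]
Uniform Pareto and mean consistency yield $\bu\succ\bu'\succsim\bv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The equivalence of (1) and (3) follows from Theorem \ref{thm_three} with $Y=\R$, since only the first of the three orderings satisfies uniform Pareto.

Assume (2). By Lemma \ref{lem_one}, $\mu_\infty(\bu)>\mu_\infty(\bv)$ implies $\bu\succ\bv$. If the averages are equal, then $\bu+\varepsilon\one\succ\bv$ for all $\varepsilon>0$. So $\bu\succsim\bv$ by continuity, and likewise $\bv\succsim\bu$. This gives (3).

Assume (3). The premise of mean consistency then says that $\mu_T(\bu)\ge\mu_T(\bv)$ for all large $T$, which implies $\mu_\infty(\bu)\ge\mu_\infty(\bv)$. The other axioms in (2) are immediate.
\end{proof}

\subsection{Consistent Extensions to the Large Domain}

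Theorems 2 and 3 of \citet{Nak} describe the orderings on $\ell^\infty$ that satisfy, respectively, statements (2) and (3) below. The two classes turn out to be the same, and weakening additivity does not enlarge them.

\begin{theorem}\label{thm_large}
Let $\succsim$ be an ordering on $\ell^\infty$ satisfying \textit{uniform Pareto} and \textit{continuity}. The following are equivalent:
\begin{enumerate}
\item[(1)] It satisfies \textit{finite anonymity}, \textit{one-generation separability}, and \textit{mean consistency}.
\item[(2)] It satisfies \textit{finite anonymity}, \textit{one-generation additivity}, and \textit{mean consistency}.
\item[(3)] It satisfies \textit{periodic anonymity}, \textit{periodic additivity}, and \textit{fixed-step replication consistency}.
\item[(4)] It satisfies \eqref{eq_dom}.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (4) by Lemma \ref{lem_one}.

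``(3)$\implies$(4).'' Let $\bw$ have period $n$ and average $c$, and let $\bz^1,\dots,\bz^n$ be the cyclic shifts of $\bz=\bw-c\one$. Each is indifferent to $\bz$, so periodic additivity gives
\[
\Delta(\bz^1+\dots+\bz^i,\ \bz^1+\dots+\bz^{i-1})=\Delta(\bz,\mathbf 0),\qquad i=1,\dots,n .
\]
Since $\bz^1+\dots+\bz^n=\mathbf 0$, transitivity forces $\bz\sim\mathbf 0$, and hence $\bw\sim c\one$. Periodic streams are thus ranked by their averages. If $\liminf_T\mu_T(\bu-\bv)>\varepsilon>0$, choose $k$ with $\mu_T(\bu-\varepsilon\one)\ge\mu_T(\bv)$ for all $T\ge k$. Fixed-step replication consistency with this $k$ gives $\bu\succ\bu-\varepsilon\one\succsim\bv$.

``(4)$\implies$(2) and (3).'' By continuity,
\begin{equation}\label{eq_weak}
\liminf_{T\to\infty}\mu_T(\bu-\bv)\ge0\quad\Longrightarrow\quad\bu\succsim\bv .
\end{equation}
So streams differing in finitely many coordinates are indifferent, and $\succsim$ restricts to the Ces\`aro ordering on $\lces$. The anonymity and additivity axioms follow. The premise of either consistency axiom implies that, for some $k$, we have $\mu_{kT}(\bz)\ge0$ for all $T$, where $\bz=\bu-\bv$. For $kT\le n<k(T+1)$,
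\[
|\mu_n(\bz)-\mu_{kT}(\bz)|=\frac1n\Bigl|\sum_{kT<t\le n}\bigl(z_t-\mu_{kT}(\bz)\bigr)\Bigr|\le\frac{2k}{n}\sup_t|z_t| .
\]
Hence $\liminf_n\mu_n(\bz)\ge0$, and \eqref{eq_weak} gives $\bu\succsim\bv$.
\end{proof}

Adding full additivity to (2) and (3) shows that Theorems 4 and 5 of \citet{Nak} also describe a single class.

\subsection{Separable Extensions and Maximal Domains}

The axioms in Theorem \ref{thm_main}(1) do not mention averages, but the domain does. We now let the domain vary. Call $\D$ \textit{admissible} if $\lreg\subset\D\subset\ell^\infty$ and every replication of a stream in $\D$ belongs to $\D$. Admissible domains are rich. Clearly $\ell^\infty$ is admissible. By Observation \ref{obs_rep}(a), so are $\lreg$, $\lces$, and, for each continuous $f:\R\to\R$,
\[
\lces_f=\{\bu\in\ell^\infty: f(\bu)\in\lces\}.
\]

\begin{theorem}\label{thm_dist}
A measurable ordering $\succsim$ on an admissible domain $\D$ satisfies \textit{finite anonymity} and \textit{separability} if and only if there is an independent ordering $\unrhd$ on $\Prob$ such that
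\begin{equation}\label{eq_dist}
\bu\succsim\bv\iff p\unrhd q\qquad\text{for all }\bu,\bv\in\D,\ p\in L(\bu),\ q\in L(\bv).
\end{equation}
\end{theorem}

Thus the planner acts like the impartial observer of \citet{Har}, who faces the lottery of being born into a randomly chosen generation. Taking $\bv=\bu$ in \eqref{eq_dist} also restricts the domain: all the distributions in $L(\bu)$ must be equally good.

\begin{proof}
`Only if.' Regular streams with the same distribution have regular dyadic splices, so they are indifferent by Lemma \ref{lem_dyadic}. Apply Lemma \ref{lem_ind} to the restriction of $\succsim$ to $\lreg$, with $m(\bu)$ the distribution of $\bu$. This map is onto $\Prob$ by Observation \ref{obs_quant}. We obtain an independent ordering $\unrhd$ that satisfies \eqref{eq_dist} for regular streams.

It remains to show that each $\bu\in\D$ is indifferent to a regular stream with any prescribed distribution $p\in L(\bu)$. Choose $N_1<N_2<\cdots$ with $e_{N_k}(\bu)\to p$. Let $n_j$ be the largest $N_k$ not exceeding $\max\{j,N_1\}$, so that $n_j\to\infty$ and $n_j/2^j\to0$. Let $\bw$ be the replication of $\bu$ with periods $(n_j)$. Observation \ref{obs_rep}(b), applied to $g(\bu)$ for each continuous $g$, shows that $\bw$ is regular with distribution $p$. Each dyadic splice of $\bu$ and $\bw$ is again a replication of $\bu$, with period $2^j$ on the blocks taken from $\bu$ and $n_j$ on the others. All these splices lie in $\D$, so $\bu\sim\bw$ by Lemma \ref{lem_dyadic}.

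`If.' Finite permutations preserve $L(\bu)$, which gives finite anonymity. Let $\bu,\bv,\bu',\bv'$ satisfy the premise of separability. Then $e_T(\bu)+e_T(\bv')=e_T(\bu')+e_T(\bv)$ for every $T$. Passing to a common subsequence, we find $p\in L(\bu)$, $q\in L(\bv)$, $p'\in L(\bu')$, and $q'\in L(\bv')$ with $p+q'=p'+q$. By independence,
\[
p\unrhd q\iff\frac{p+q'}2\unrhd\frac{q+q'}2\iff\frac{p'+q}2\unrhd\frac{q'+q}2\iff p'\unrhd q' .\qedhere
\]
\end{proof}

With uniform Pareto and continuity, the ordering takes an explicit form.

\begin{theorem}\label{thm_gen}
An ordering on an admissible domain $\D$ satisfies \textit{uniform Pareto}, \textit{finite anonymity}, \textit{continuity}, \textit{separability}, and \textit{measurability} if and only if there is a continuous, strictly increasing $f:\R\to\R$ such that $\D\subset\lces_f$ and the ordering is represented by $\bu\mapsto\mu_\infty(f(\bu))$.
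\end{theorem}

We use the Kolmogorov--Nagumo--de Finetti characterization of quasi-arithmetic means.

\begin{lem}[{\citealp[Theorems 215 and 83]{HLP}}]\label{lem_hlp}
Let $C$ be a real-valued function on the Borel probability measures on $[a,b]$ such that
\begin{enumerate}
\item[(i)] $C(\delta_x)=x$ for all $x\in[a,b]$;
\item[(ii)] $C(p)>C(q)$ whenever $p\ne q$ and $p$ first-order stochastically dominates $q$;
\item[(iii)] $C(p)=C(q)$ implies $C(\lambda p+(1-\lambda)r)=C(\lambda q+(1-\lambda)r)$ for all $r$ and all $\lambda\in(0,1)$.
\end{enumerate}
Then $C(p)=f^{-1}(\int f\,dp)$ for a continuous, strictly increasing $f$ on $[a,b]$, which is unique up to a positive affine transformation.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_gen}]
`If.' Finite anonymity, separability, and measurability follow as in Theorem \ref{thm_three}. On a compact interval, $f$ is uniformly continuous, and $f(x+\varepsilon)-f(x)$ has a positive minimum for each $\varepsilon>0$. These facts give continuity and uniform Pareto.

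`Only if.' Let $\unrhd$ be as in Theorem \ref{thm_dist}, with strict part $\rhd$. Let $\bu$ be regular with distribution $p$. The sets $\{c:c\one\succsim\bu\}$ and $\{c:\bu\succsim c\one\}$ are closed and nonempty, and they cover $\R$, so they meet. By uniform Pareto, they have exactly one common point $C(p)$. The function $C$ represents $\unrhd$ and satisfies (i) and (iii).

To verify (ii), let $p\ne q$ and $Q_p\ge Q_q$. By left continuity, there are $\varepsilon>0$ and an interval $J\subset(0,1)$ of length $\lambda\in(0,1)$ on which $Q_p\ge Q_q+\varepsilon$. Put $J'=(0,1)\setminus J$. Applying uniform Pareto and monotonicity on $\lreg$ to the streams in Observation \ref{obs_quant}, we obtain $p_J\rhd q_J$ and $p_{J'}\unrhd q_{J'}$. By independence,
\[
p=\lambda p_J+(1-\lambda)p_{J'}\ \rhd\ \lambda q_J+(1-\lambda)p_{J'}\ \unrhd\ \lambda q_J+(1-\lambda)q_{J'}=q .
\]

Apply Lemma \ref{lem_hlp} on each interval $[-n,n]$, with the normalization $f(0)=0$ and $f(1)=1$. By uniqueness, the resulting functions are restrictions of a single continuous, strictly increasing $f:\R\to\R$, and $p\mapsto\int f\,dp$ represents $\unrhd$.

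Let $\bu\in\D$. Every cluster point of the bounded sequence $\mu_T(f(\bu))$ equals $\int f\,dp$ for some $p\in L(\bu)$. By \eqref{eq_dist} with $\bv=\bu$, these integrals coincide. Hence $\mu_\infty(f(\bu))$ exists, and by \eqref{eq_dist} it represents $\succsim$.
\end{proof}

We can now say exactly how far an admissible domain may be extended.

\begin{prop}\label{prop_max}
The following statements hold.
\begin{enumerate}
\item[(1)] If an admissible domain strictly contains $\lces$, then its only finitely anonymous, separable, and measurable ordering is universal indifference.
\item[(2)] Among the admissible domains that carry an ordering satisfying the axioms of Theorem \ref{thm_gen}, the maximal ones are exactly the sets $\lces_f$ with $f$ continuous and strictly increasing. Each carries exactly one such ordering.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $\bu\in\D\setminus\lces$. Then $L(\bu)$ contains two distributions with different means. By Theorem \ref{thm_dist}, regular streams with these distributions are indifferent. By Theorem \ref{thm_three}, all streams in $\lces$ are then indifferent. Every stream in $\D$ is indifferent to a regular one, so the claim follows.

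(2) By Theorem \ref{thm_gen}, it suffices to show that if $f$ and $g$ are continuous and strictly increasing, and $\lces_f\subset\lces_g$, then $g$ is an affine transformation of $f$. Suppose that $f(c)=\lambda f(a)+(1-\lambda)f(b)$ with $\lambda\in[0,1]$, and let $A$ have density $\lambda$. By Observation \ref{obs_splice}, all dyadic splices of $c\one$ and $a\one\oplus_Ab\one$ lie in $\lces_f$, and hence in $\lces_g$. Apply Lemma \ref{lem_dyadic} to the ordering on $\lces_g$ represented by $\mu_\infty(g(\cdot))$. It gives $g(c)=\lambda g(a)+(1-\lambda)g(b)$. Thus $g\circ f^{-1}$ is affine.
\end{proof}

\begin{remark}\label{rem_choice}
The proofs of Theorems \ref{thm_three} and \ref{thm_dist} and of Proposition \ref{prop_max}(1) use only Zermelo--Fraenkel set theory with dependent choice (ZF+DC). \citet{She} showed that, if ZF is consistent, then so is ZF+DC together with the statement that every set of reals has the Baire property. In that theory, every ordering is measurable. Consequently, if ZF is consistent, ZF+DC cannot prove the existence of an ordering satisfying uniform Pareto, finite anonymity, and separability that is either
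\begin{itemize}
\item defined on $\lces$ and different from the Ces\`aro ordering, or
\item defined on all of $\ell^\infty$.
\end{itemize}
The second case includes the orderings in Theorems 4 and 5 of \citet{Nak}. For those linear criteria, the conclusion also follows from the classical nonconstructibility of finitely additive probabilities that vanish on finite sets \citep{PS}. Our argument needs no linearity, continuity, or numerical representation.
\end{remark}

\section{Concluding Remarks}\label{sec_conc}

Additivity is not needed to single out the Ces\`aro average. Under mean consistency and continuity, separability of one generation can take its place. Under full separability, the Ces\`aro ordering is the only measurable, finitely anonymous, uniformly Paretian ordering of the streams that have an average. Its limited domain is forced by the same requirements, as long as the domain is closed under replication. A planner who wants a nontrivial, finitely anonymous, measurable ordering of all bounded streams must therefore give up separability. The ordering represented by $\liminf_T\mu_T$, which belongs to the class in Theorem \ref{thm_large}, shows that giving it up is enough.

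\appendix
\renewcommand{\thesection}{A.\arabic{section}}
\section*{Appendix}

\section{Proofs for Section \ref{sec_prop}}\label{app_obs}

We begin with an estimate. Let $\bz^1,\bz^2,\dots$ be streams such that
\begin{equation}\label{eq_eps}
\varepsilon_j:=2^{-j}\max_{n<2^j}\Bigl|\sum_{t\le n}z^j_t\Bigr|\longrightarrow0,
\end{equation}
and let $\bz$ agree with $\bz^j$ on $I_j$ for each $j$. The sum of $\bz$ over an initial part of $I_j$ is a difference of two partial sums of $\bz^j$. Hence, for $T\in I_k$,
\[
|\mu_T(\bz)|\le2^{1-k}\sum_{j\le k}2^{j+1}\varepsilon_j=4\sum_{j\le k}2^{j-k}\varepsilon_j .
\]
The right-hand side tends to $0$ as $k\to\infty$, so $\mu_\infty(\bz)=0$.

\begin{proof}[Proof of Observation \ref{obs_splice}]
Subtracting $c\one$, assume that $c=0$. The $n$th partial sums of $\bu$ and $\bv$ are $o(n)$. So \eqref{eq_eps} holds for any choice of $\bz^j\in\{\bu,\bv\}$.
\end{proof}

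\begin{proof}[Proof of Observation \ref{obs_rep}]
Again assume that $c=0$. Let $s_r=\sum_{t\le r}u_t$ and $\bz^j=\rep{\bu}{n_j}$. If $n=kn_j+r$ with $0\le r<n_j$, then the $n$th partial sum of $\bz^j$ is $ks_{n_j}+s_r$. Therefore
\[
\varepsilon_j\le|\mu_{n_j}(\bu)|+2^{-j}\max_{r<\min\{n_j,2^j\}}|s_r| .
\]
The first term tends to $0$ in both cases. The second does so in case (a) because $s_r=o(r)$, and in case (b) because it is at most $2^{-j}n_j\sup_t|u_t|$.
\end{proof}

\begin{proof}[Proof of Observation \ref{obs_merge}]
Let $a_T=|A\cap\{1,\dots,T\}|$. The $T$th partial sum of the merge is
\[
\sum_{i\le a_T}u_i+\sum_{i\le T-a_T}v_i=a_T\,\mu_\infty(\bu)+(T-a_T)\,\mu_\infty(\bv)+o(T),
\]
which proves the first assertion. The residue classes defining $A(S)$ are disjoint, and the $j$th has density $2^{-j}$. Those with $j>k$ consist of multiples of $2^k$, so together they have upper density at most $2^{-k}$. Hence $A(S)$ has density $\lambda(S)$. Finally, the $t$th coordinate of $\bu\oplus_{A(S)}\bv$ depends only on $S\cap\{1,\dots,t\}$, which gives continuity.
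\end{proof}

\begin{proof}[Proof of Observation \ref{obs_quant}]
By Weyl's equidistribution theorem, $\frac1T\sum_{t\le T}h(\theta_t)\to\int_0^1h$ for every Riemann integrable $h$. If $g$ is continuous, then $g\circ Q_p$ is bounded and has at most countably many discontinuities, so it is Riemann integrable. Apply the theorem to the indicator of $J$ and to its product with $g\circ Q_p$, and take the quotient. For $J=(0,1)$, we have $p_J=p$.
\end{proof}

\section{Independence of the hypotheses}\label{app_ind}

Each of the following orderings on $\lces$ differs from the Ces\`aro ordering and satisfies the remaining axioms of the relevant lists in Theorem \ref{thm_main}. The first four are taken from \citet{Nak}.

\begin{itemize}
\item \textit{Without uniform Pareto}: universal indifference.
\item \textit{Without finite anonymity}: the ordering represented by $u_1$.
\item \textit{Without separability in (1), or one-generation separability in (2)}: the ordering represented by $\inf_tu_t$.
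\item \textit{Without mean consistency}: the ordering represented by $\liminf_tu_t$. It also shows that one-generation separability does not suffice in (1).
\item \textit{Without measurability in (1), or continuity in (2)}: fix a free ultrafilter $\mathcal U$ on $\N$, and let $\bu\succsim\bv$ if and only if $\{T:\mu_T(\bu)\ge\mu_T(\bv)\}\in\mathcal U$. Here $\one_{\{1\}}\succ\mathbf 0$. Mean consistency holds because the $n$th mean of $(\bu_{[1,T]},\mu_T(\bu)\one)$ equals $\mu_T(\bu)$ for all $n\ge T$.
\end{itemize}

Continuity cannot replace measurability in (1), as the function $\lim_{T\to\mathcal U}\mu_T(f(\bu))$ with $f(x)=-e^{-x}$ shows. Completeness is needed as well. The catching-up relation, under which $\bu\succsim\bv$ means that $\mu_T(\bu)\ge\mu_T(\bv)$ for all large $T$, is transitive and satisfies the four axioms in (1).

Closure under replication cannot be omitted from Proposition \ref{prop_max}(1). Consider the bounded streams for which the logarithmic average $\lim_T(\log T)^{-1}\sum_{t\le T}u_t/t$ exists. By summation by parts, this domain contains $\lces$. It also contains the indicator of $\bigcup_jI_{2j}$, which has logarithmic average $1/2$ but no Ces\`aro average. The logarithmic average represents a nontrivial, finitely anonymous, separable, and measurable ordering on it.

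Finally, we show that one-generation separability is strictly weaker than one-generation additivity, given uniform Pareto, finite anonymity, and continuity. For $\bu\in\ell^\infty$, put $\bar u=\limsup_tu_t$ and
\[
W(\bu)=\begin{cases}
1-(1-\bar u)\exp\bigl(-\sum_t\max\{u_t-1,0\}\bigr)&\text{if }\bar u<1,\\
\bar u&\text{if }\bar u\ge1.
\end{cases}
\]
Near a stream with $\bar u<1$, only a fixed finite set of terms contributes to the sum, and $W<1$. Together with $\bar u\le W(\bu)\le\max\{\bar u,1\}$, this gives continuity. Finite anonymity and uniform Pareto follow directly from the formula. If $\bar u,\bar v<1$, changing a common coordinate multiplies $1-W(\bu)$ and $1-W(\bv)$ by the same positive factor. Otherwise the ranking depends only on $\bar u$ and $\bar v$. Thus one-generation separability holds. However, $\one_{\{1\}}\sim\mathbf 0$ while $2\cdot\one_{\{1\}}\succ\one_{\{1\}}$, so one-generation additivity fails, already on $\lces$.

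\end{document}
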